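\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}\newcommand{\T}{\mathbf T}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\cA}{\mathcal A}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbb A}\newcommand{\bD}{\mathbb D}\newcommand{\bL}{\mathbb L}
\newcommand{\sC}{\mathsf C}\newcommand{\fb}{\mathfrak b}\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{\mathrm{DC}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

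\begin{document}
\title{KAM theory without a phase space for nonlocally coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Kolmogorov theorem for critical points of translation invariant nonlocal energies on the line. A quasi-periodic solution with Diophantine wave vector, of any amplitude, survives perturbations of the energy if it is Lagrangian for the presymplectic form of Bakker and Scheel and satisfies ellipticity and twist conditions. The interaction may change sign and need not be close to a local one. A finite second moment suffices, for any number of frequencies, and the theorem fails for every weaker moment norm. Regular power-law tails need only be integrable. We also construct quasi-periodic solutions near constant solutions, confirming a suggestion of Bakker and Scheel, and near periodic solutions of any size. No center manifold is used. Applications include nonlocal Allen--Cahn and fractional Swift--Hohenberg equations.
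\end{abstract}

{\footnotesize\noindent\textbf{2020 Mathematics Subject Classification.} 45G15, 37K55, 37J40, 35B15, 35R11.}

\section{Introduction}

Stationary patterns in media with long-range coupling are often critical points of a formal energy
\[
\int E(u(x))\,dx+\frac12\iint W\big(y-x,u(x),u(y)\big)\,dy\,dx,\qquad u:\R\to\R^d,
\]
where $W(r,u,v)=W(-r,v,u)$. Writing $\nabla_1,\nabla_2$ for the gradients in the two state variables, they solve
\begin{equation}\label{EL}
\nabla E(u(x))+\int_\R\nabla_1W\big(r,u(x),u(x+r)\big)\,dr=0.
\end{equation}
Models of phase separation, neural fields and water waves lead to $W=S(u)\cdot K(r)S(v)$; see \cite{BS}.

When the energy is local, its critical points are the orbits of a Hamiltonian system with time $x$, and KAM theory supplies large families of quasi-periodic ones. Equation \eqref{EL} contains advances and delays of every length, and in general has no well-posed initial value problem. Bakker and Scheel \cite{BS} showed that it still carries a conserved Hamiltonian and a closed two-form $\omega$, possibly degenerate. For exponentially localized kernels they proved that $\omega$ is symplectic on the center manifolds of \cite{FS} at constant solutions. They suggested that invariant tori should exist there \cite[\S5.1]{BS}. They also asked for a theory that does not depend on this reduction, naming KAM theory as a goal and neighborhoods of periodic solutions as a first case \cite[\S6]{BS}. This paper provides such a KAM theory.

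The existing methods need structure that \eqref{EL} lacks. Center manifolds can be combined with finite-dimensional KAM theorems, as is done for elliptic equations in \cite{PV}, but the nonlocal reductions \cite{FS,CS} require small amplitudes and exponential decay. The theorem of de la Llave and Sire \cite{dlLS} allows ill-posed equations and large tori, but requires a phase space and an invariant splitting. Multi-phase waves have also been constructed in particular models, such as nearest-neighbor chains at small amplitude \cite{Kri}; see \cite{GC} for recent work on gravity--capillary waves.

The closest predecessor is the Lagrangian approach to KAM theory \cite{Mos,SZ}, which de la Llave extended to long-range Frenkel--Kontorova lattices \cite{dlL}; see also \cite{AS,HY}. There the entire Newton correction is written as $P\phi$, where $P$ is the tangent frame of the torus, and the linearized equation takes divergence form in $\phi$. This requires $P$ to be pointwise invertible, which is impossible for a map $\T^n\to\R^d$. We keep the substitution, but write the correction redundantly as $\rho+P\phi$ and add the Noether conservation laws as new equations. The enlarged system for $(\rho,\phi')$ turns out to have no small divisors.

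Three examples will accompany the general results.

\begin{example}[Nonlocal Allen--Cahn]\label{exAC}
For an even kernel $K$ with values in the symmetric matrices and $\kappa_0=\int K$, consider
\begin{equation}\label{AC}
-\kappa_0u+K*u-\nabla V(u)=0.
\end{equation}
This is the equation for which invariant tori were proposed in \cite{BS}.
\end{example}

\begin{example}[Fractional Swift--Hohenberg]\label{exSH}
For $0<s<1$, the equation
\begin{equation}\label{SH}
\big(1-(-\partial_x^2)^s\big)^2u=\delta u-u^3
\end{equation}
involves an interaction that decays only like $|r|^{-1-2s}$.
\end{example}

\begin{example}[Mechanical systems with memory]\label{exM}
The perturbation in
\begin{equation}\label{mech}
-u''-\nabla V(u)+\eps\int_\R\nabla_1W\big(r,u(x),u(x+r)\big)\,dr=0
\end{equation}
destroys the phase space $\R^{2d}$. One may ask whether it destroys the invariant tori.
\end{example}

\paragraph{Outline of main results.}
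We look for solutions $u(x)=U(\theta+x\ell)$ with $U:\T^n\to\R^d$. Solutions of the linearization of \eqref{EL} are called \emph{Jacobi fields}; the fields $P_j=\partial_{\theta_j}U$ are examples. The form of \cite{BS} reads
\begin{equation}\label{omega}
\omega(v,w)=\iint_{x<0<y}v(x)\cdot B_{xy}w(y)-w(x)\cdot B_{xy}v(y)\,dx\,dy,\qquad B_{xy}=\nabla_2\nabla_1W\big(y-x,u(x),u(y)\big).
\end{equation}
If $W$ has a second moment in $r$, then $\omega(v,P_j)$ converges for $v$ of linear growth. Call the torus \emph{Lagrangian} if every Jacobi field of at most linear growth that is $\omega$-orthogonal to all $P_j$ is a combination of the $P_j$. Section~\ref{s2} develops the calculus behind this notion and extends it to power-law tails.

Section~\ref{s3} contains the main result, Theorem~\ref{main}:
\begin{quote}
\emph{For elliptic equations \eqref{EL}, every Diophantine Lagrangian torus with twist persists.}
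\end{quote}
The Lagrangian and twist conditions only concern solutions of the homogeneous linearized equation. No dichotomy, Fredholm property or bound on an inverse is assumed. Theorem~\ref{sharp} shows that perturbations which are small for every weight $o(r^2)$ can destroy the torus.

In Section~\ref{s4} we show that nonresonant constant and periodic solutions with twist are accumulated by such tori, with wave vectors of asymptotically full measure in an open cone (Theorem~\ref{bif}). Section~\ref{s5} treats the examples.

\section{Symmetries and modulated Jacobi fields}\label{s2}

We first pose the problem on the torus and derive the identities that come from shifts of the phases.

\subsection{Variational setup}

We write $\|\cdot\|_k$ for $C^k$ norms and $\av{\cdot}$ for the mean over $\T^n=\R^n/2\pi\Z^n$.

\begin{hyp}[W]
We have $W=W^\flat+W^\sharp$. Both terms are symmetric in the above sense, $W^\sharp$ is $C^2$ in $r$, and for every $k$
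\[
|E,W|_k:=\|E\|_k+\int_\R\Big((1+r^2)\|W^\flat(r)\|_k+\sum_{i=0}^2(1+|r|)^i\|\partial_r^iW^\sharp(r)\|_k\Big)dr<\infty .
\]
\end{hyp}
This is assumed throughout, and convergence of systems refers to these norms. As we only consider bounded solutions, $E$ and $W$ may be cut off for large values of the state. Thus $W=K(r)uv$ is admissible if $K$ is even and integrable and has a second moment. It is also admissible if $K$ is even and integrable and equals $|r|^{-1-a}$ for large $|r|$, with any $a>0$.

A function $U$ gives solutions $U(\theta+x\ell)$ of \eqref{EL} if
\[
F(U):=\nabla E(U(\theta))+\int\nabla_1W\big(r,U(\theta),U(\theta+r\ell)\big)dr=0 .
\]
The map $F$ is the $L^2$-gradient of $\cS(U)=\av{E(U)+\frac12\int W(r,U,U(\cdot+r\ell))\,dr}$. Its derivative is the symmetric operator
\[
Lv(\theta)=A(\theta)v(\theta)+\int B(\theta,r)v(\theta+r\ell)\,dr,\qquad A=\nabla^2E+\int\nabla_1^2W\,dr,\quad B=\nabla_2\nabla_1W .
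\]

Let $\DC(\gamma,\tau)$ be the set of $\ell$ with $|m\cdot\ell|\ge\gamma|m|^{-\tau}$ for $0\ne m\in\Z^n$. Fix an integer $\sigma>\tau+n$ and put $\mu=3\sigma+2$ and $\partial=\ell\cdot\nabla_\theta$. On functions of mean zero, Fourier expansion gives
\begin{equation}\label{coh}
\|\partial^{-1}f\|_k\le C_k\gamma^{-1}\|f\|_{k+\sigma}.
\end{equation}
We use freely the standard interpolation, product and composition inequalities for $C^k$ norms \cite{Ham}.

\paragraph{Covariant operators.}
We call $\cA f(\theta)=a(\theta)f(\theta)+\int b(\theta,r)f(\theta+r\ell)\,dr$ \emph{covariant} if $a,b$ are continuous in $\theta$ and $[\cA]_0<\infty$, where
\[
[\cA]_k=\|a\|_k+\int\|b(\cdot,r)\|_k\,dr .
\]
We call $a$ its local part and $b$ its kernel. Along the line $x\mapsto\theta+x\ell$, the same formula defines an operator $\cA_\theta$ on $C_b(\R)$ and on $L^2(\R)$, and $\partial$ becomes $d/dx$. Functions on the torus are restricted to lines without change of notation.

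We write $\cA_j\to\cA$ if $\ell_j\to\ell$ and the coefficients converge in $[\cdot]_0$. This implies strong convergence on $C(\T^n)$, but not norm convergence. Products and adjoints of covariant operators are covariant and respect this convergence.

\subsection{Noether identities on the torus}

Given a matrix function $P$, let $\cA^P$ be the operator with no local part and with kernel
\[
b^P(\theta,t)=\int_t^{(\operatorname{sgn}t)\infty}b(\theta,r)P(\theta+r\ell)\,dr .
\]
If $\cA^P$ is covariant, integration by parts on the two half-lines gives
\begin{equation}\label{leib}
\cA(P\phi)=(\cA P)\phi+\cA^P\partial\phi
\end{equation}
for $\phi\in C^1_b$, on the torus and on each line. If $b$ has a first moment, Fubini's theorem shows that only $\partial\phi$ needs to be bounded.

Let $\ell$ be Diophantine and let $U$ be smooth, not necessarily a solution. Let $\Lambda$ be an invertible $n\times n$ matrix, which will be the identity except in the application in Section~\ref{s4}. Set
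\[
P=DU\,\Lambda^{-1},\qquad M=L^P,\qquad N=(M^*)^P,\qquad \Delta=LP=D_\theta[F(U)]\Lambda^{-1},\qquad \Omega=M^*P .
\]
The operators $M$ and $N$ are covariant by Lemma~\ref{kern} in the appendix.

\begin{lemma}[Noether]\label{noether}
We have $N=N^*$ and, for smooth $v$,
\[
\av{P^TF(U)}=0,\qquad P^TLv=\Delta^Tv-\partial M^*v,\qquad \partial\Omega=\Delta^TP-P^T\Delta,\qquad\av\Omega=0 .
\]
If $W$ has a first moment, then $(M^*v)_j(\theta)=\omega(v,P_j)$, computed on the line through $\theta$.
\end{lemma}
\begin{proof}
The last statement follows by writing out the adjoint kernel. The first identity expresses the invariance of $\cS$ under $U\mapsto U(\cdot+h)$. The second is the adjoint of \eqref{leib} for $\cA=L$, and the third is the second applied to the columns of $P$.

For the remaining claims, Lemma~\ref{kern} allows us to assume that $W$ has compact support in $r$. On a line, put $c(x,y)=P(x)^TB_{xy}P(y)=c(y,x)^T$. The integral kernel of $N_\theta$ at $(s,t)$ is
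\[
-\iint_{x<s,\ y>t}c(x,y)\quad\text{if }s<t,\qquad-\iint_{x<t,\ y>s}c(y,x)\quad\text{if }s>t,
\]
so $N$ is symmetric. Finally, $\av\Omega^T=\int r\,\bar c(r)\,dr$, where $\bar c(r)=\av{P^TB(\cdot,r)P(\cdot+r\ell)}=\bar c(-r)^T$. Let $w(\theta,\theta')=W(r,U(\theta),U(\theta'+r\ell))$. The entries of $\Lambda^T\bar c(r)\Lambda$ are the means of $\partial_{\theta_i}\partial_{\theta'_j}w$ over the diagonal $\theta'=\theta$, and these equal the means of $-\partial_{\theta_i}\partial_{\theta_j}w$. Hence $\bar c(r)$ is symmetric, so it is even in $r$, and the integral vanishes.
\end{proof}

Thus $\Omega$ is small when $F(U)$ is small, as in the approximate isotropy familiar from local KAM theory \cite{dlLS}. Define the symmetric operator
\[
\bL(\rho,\psi)=(L\rho+M\psi,\ M^*\rho+N\psi).
\]
By \eqref{leib}, $\bL(\rho,\partial\phi)=(Lv-\Delta\phi,\ M^*v-\Omega\phi)$ for $v=\rho+P\phi$. In particular
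\begin{equation}\label{gauge}
\bL(P\eta,-\partial\eta)=(\Delta\eta,\Omega\eta),
\end{equation}
which vanishes when $U$ is a solution.

\subsection{Nondegenerate tori}

\begin{definition}
A \emph{modulated Jacobi field} on a line is a pair $(\rho,\psi)\in C_b(\R,\R^d\times\R^n)$ with $L_\theta\rho+M_\theta\psi=0$. Its \emph{flux} is the function $M_\theta^*\rho+N_\theta\psi$. It is \emph{trivial} if it equals $(P\eta,-\eta')$ for some $\eta\in C^1_b$.
\end{definition}

\begin{hyp}[N]
The function $U$ is a smooth solution with Diophantine $\ell$, and:
\begin{itemize}
\item[(N1)] \emph{Ellipticity.} Each $A(\theta)$ is invertible, and the columns of $P$ are linearly independent as functions.
\item[(N2)] \emph{Lagrangian condition.} On every line, each modulated Jacobi field with zero flux is trivial.
\item[(N3)] \emph{Twist.} The kernel of $L$ in $C^\infty(\T^n)$ is spanned by the columns of $P$.
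\end{itemize}
\end{hyp}

If $\ell$ is rationally independent and $P$ has independent columns, the averages of $P^TP$ over long segments converge uniformly to $\av{P^TP}>0$. Hence, for any $\eta\in C^1(\R)$,
\begin{equation}\label{frame}
\sup|\eta|\le C\big(\sup|P\eta|+\sup|\eta'|\big).
\end{equation}

\begin{remark}\label{simple}
If $W^\sharp=0$, the Lagrangian property stated in the introduction, imposed on all lines, implies (N2). Indeed, $L$ and $M^*$ then have first moments. With $\phi'=\psi$, \eqref{leib} shows that $v=\rho+P\phi$ is a Jacobi field of at most linear growth, and that the flux at $x=0$ has components $\omega(v,P_j)$. If $v=Pc$, then $\eta=c-\phi$ is bounded by \eqref{frame}, so $(\rho,\psi)$ is trivial.
\end{remark}

\section{Persistence of tori}\label{s3}

We show that (N1) and (N2) make $\bL$ boundedly invertible modulo trivial pairs. Small divisors then enter only through \eqref{coh}.

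\subsection{Invertibility without small divisors}

The next lemma is a form of the theory of Favard and Muhamadiev; see \cite{CL}. We need it uniformly in the wave vector, and include a proof.

\begin{lemma}\label{favard}
Let $\cA$ be covariant and symmetric, with invertible local part, and suppose that every $\cA_\theta$ is injective on $C_b(\R)$. If $\cA_j\to\cA$, then for large $j$ the operators $\cA_j$ on $C(\T^n)$ and $\cA_{j,\theta}$ on $C_b(\R)$ have uniformly bounded inverses.
\end{lemma}
\begin{proof}
First, $\cA_\theta-i\lambda$ is injective on $C_b(\R)$ for $\lambda>0$ as well. Let $g$ be in its kernel, and let $S$ be the supremum of the $L^2$ norms of $g$ over intervals of length $2h$. Let $\zeta$ equal $1$ on such an interval and decrease linearly to $0$ within distance $h$. Since $\cA_\theta$ is self-adjoint on $L^2$,
\[
\lambda\|\zeta g\|_{L^2}\le\|\cA_\theta(\zeta g)-\zeta\cA_\theta g\|_{L^2}\le2S\int\|b(\cdot,r)\|_0\min(1,|r|/h)\,dr .
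\]
For large $h$ this gives $S\le S/2$, so $g=0$.

Next, fix $\lambda_0>\sup_j[\cA_j]_0$. We claim that $\cA_{j,\theta}-i\lambda$ is bounded below on $C_b(\R)$, uniformly in $\theta$, in $\lambda\in[0,\lambda_0]$ and in large $j$. Otherwise, after translating and passing to a subsequence, there are $\theta_j\to\theta$, $\lambda_j\to\lambda$ and $g_j$ with
\[
\sup|g_j|=1,\qquad|g_j(0)|\ge\tfrac12,\qquad(\cA_{j,\theta_j}-i\lambda_j)g_j\to0,\qquad g_j\overset{*}{\rightharpoonup}g\ \text{ in }L^\infty .
\]
For each $x$ the kernels converge in $L^1$, so the integral terms converge pointwise to a continuous function. As $a-i\lambda$ is invertible, $g_j$ also converges pointwise to a continuous function, which represents $g$. Then $g(0)\neq0$ and $(\cA_\theta-i\lambda)g=0$, a contradiction.

The lower bound passes to $C(\T^n)$. The operators are invertible at $\lambda_0$ by a Neumann series, hence at $\lambda=0$ by the method of continuity.
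\end{proof}

If $\cA$ is invertible on $C(\T^n)$, then it is invertible without loss of derivatives:
\begin{equation}\label{tame}
\|\cA^{-1}g\|_k\le C\big(\|g\|_k+[\cA]_k\|g\|_0\big),
\end{equation}
with $C$ polynomial in $\|\cA^{-1}\|$ and $[\cA]_0$. Indeed, $f=\cA^{-1}g$ satisfies $f(\cdot+h)=(\cA^h)^{-1}g(\cdot+h)$, where $\cA^h$ has translated coefficients, so $f\in C^k$. Differentiating $\cA f=g$ gives $\|f\|_k\le C\|\cA^{-1}\|(\|g\|_k+\sum_{i\ge1}[\cA]_i\|f\|_{k-i})$. Interpolation and Young's inequality yield \eqref{tame}.

\paragraph{The bordered operator.}
Let $R=(1-\partial)^{-1}$, the covariant operator with kernel $e^{-r}\mathbf 1_{r>0}$. Define
\[
G\chi=(PR\chi,\ \chi-R\chi),\qquad\bD=G^*G,\qquad\bA(X,\chi)=(\bL X+G\chi,\ G^*X),\quad X=(\rho,\psi).
\]
These operators are covariant. With $\eta=R\chi$ we have $G\chi=(P\eta,-\partial\eta)$, so the range of $G$ consists of the trivial pairs. Taking adjoints, here and in \eqref{gauge}, gives
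\begin{equation}\label{adj}
G^*(f,g)=R^*(P^Tf+\partial g),\qquad G^*\bL(\rho,\psi)=R^*(\Delta^T\rho+\Omega^T\psi).
\end{equation}

\begin{lemma}\label{border}
Let $\ell$ be rationally independent. Suppose that $\bL$ is covariant and symmetric, that $\bL G=0$, and that (N1) holds. If (N2) holds, then $\bA$ and $\bD$ satisfy the assumptions of Lemma~\ref{favard}. Conversely, if all $\bA_\theta$ and $\bD_\theta$ are invertible on $C_b(\R)$, then (N2) holds.
\end{lemma}
\begin{proof}
Both operators are symmetric. Their local parts are $(\rho,\psi,\chi)\mapsto(A\rho,\chi,\psi)$ and the identity. If $\bD_\theta\chi=0$ with $\chi$ bounded, then $\eta=R\chi$ solves $\eta''=P^TP\eta$. Thus $(|\eta|^2)''=2|\eta'|^2+2|P\eta|^2$. A bounded convex function is constant, so $\eta'=0$ and $P\eta=0$. By \eqref{frame}, $\eta=0$, and so $\chi=0$.

If $\bA_\theta(X,\chi)=0$, applying $G^*$ to the first equation gives $\bD_\theta\chi=0$. Hence $\chi=0$ and $\bL_\theta X=0$. By (N2), $X=G\tilde\chi$, and $G^*X=0$ gives $\tilde\chi=0$. For the converse, $\bL_\theta X=0$ implies $\bA_\theta(X-G\bD_\theta^{-1}G^*X,0)=0$, so $X$ is in the range of $G$.
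\end{proof}

When $\bA$ is invertible, we define the \emph{twist matrix} $T$ by
\[
TJ=\av\psi,\qquad\text{where }\bA(\rho,\psi,\chi)=(0,J,0),\quad J\in\R^n .
\]

\subsection{The Newton scheme}

For $0<\kappa\le\frac12$, call the data $(E,W,\ell,U,\Lambda)$ \emph{$\kappa$-regular} if $\ell\in\DC(\kappa,\tau)$ and
\[
|\Lambda^{-1}|,\quad\|U\|_\mu,\quad\|\bA^{-1}\|,\quad\|\bD^{-1}\|\ \le\ \kappa^{-1},
\]
with operator norms on $C(\T^n)$. We write $\sC_k$ for any constant of the form $(\kappa^{-1}+|E,W|_{k+2\mu})^{\fb}$, with $\fb$ depending only on $k,n,d,\tau$. The composition inequality and Lemma~\ref{kern} give
\begin{equation}\label{coef}
\|F(U)\|_k\le\sC_k(1+\|U\|_k),\qquad\|P\|_k+[\bA]_k\le\sC_k(1+\|U\|_{k+2\sigma+2}).
\end{equation}
They also show that $\bA$ and $\bD$, in the norm $[\cdot]_0$, are $\sC_0$-Lipschitz functions of $U$ on the ball $\|U\|_\mu\le2/\kappa$.

\begin{lemma}[Approximate inverse]\label{inv}
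Let the data be $\kappa$-regular, with $|T^{-1}|\le\kappa^{-1}$. There is a linear map $\cV$, defined on smooth $f$ with $\av{P^Tf}=0$, such that
\[
\|\cV f\|_k\le\sC_k\big(\|f\|_{k+2\sigma}+\|U\|_{k+\mu}\|f\|_{2\sigma}\big),\qquad\|L\cV f-f\|_0\le\sC_0\|F(U)\|_\mu\|f\|_\mu .
\]
If $F(U)=0$, then $v-\cV Lv\in P\R^n$ for every smooth $v$.
\end{lemma}
\begin{proof}
Put $g=J-\partial^{-1}(P^Tf)$ and solve $\bA(\rho,\psi,\chi)=(f,g,0)$. Since $T$ is invertible, exactly one constant $J$ gives $\av\psi=0$, and $|J|\le\sC_0\|f\|_\sigma$. Set
\[
\phi=\partial^{-1}\psi,\qquad\cV f=\rho+P\phi .
\]
The first estimate follows from \eqref{tame}, \eqref{coef} and two uses of \eqref{coh}.

By \eqref{leib}, $L\cV f-f=\Delta\phi-PR\chi$. Our choice of $g$ ensures $G^*(f,g)=0$, so \eqref{adj} gives
\[
\bD\chi=-R^*(\Delta^T\rho+\Omega^T\psi).
\]
By Lemma~\ref{noether}, $\|\Delta\|_0+\|\Omega\|_0\le\sC_0\|F(U)\|_{\sigma+1}$. This proves the second estimate.

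Now let $F(U)=0$ and $f=Lv$. By Lemma~\ref{noether}, $\av{P^Tf}=0$ and $M^*v+\partial^{-1}(P^Tf)$ is constant. The pair $X=(v,0)-G\bD^{-1}G^*(v,0)$ has the form $(v-P\eta,\partial\eta)$ and satisfies $\bA(X,0)=(f,M^*v,0)$. Since $\av{\partial\eta}=0$, it is the pair constructed above. Hence $\cV f=v-P\av\eta$.
\end{proof}

We can now run a Nash--Moser iteration with an approximate inverse, in the manner of Zehnder \cite{Zeh}.

\begin{theorem}[A posteriori theorem]\label{post}
There are $k_*$ and $\fb_*$, depending only on $n,d,\tau$, with the following property. Let $U$ be smooth, let the data be $\kappa$-regular, and suppose that
\[
|T^{-1}|,\ \|U\|_{k_*},\ |E,W|_{k_*+2\mu}\le\kappa^{-1},\qquad\|F(U)\|_0\le t^{-6}\quad\text{for some }t\ge\kappa^{-\fb_*}.
\]
Then there is a smooth solution $U_*$ with wave vector $\ell$ and $\|U_*-U\|_\mu\le t^{-4}$. It is $\kappa/2$-regular, with $|T^{-1}|\le2/\kappa$. Moreover $\|U_*-U\|_k\le C_k/t$ for each $k$, where $C_k$ depends on the data only through $\kappa$ and bounds for finitely many norms of $E,W,U$.
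\end{theorem}
\begin{proof}
Let $S_t$ be smoothing operators with $\|S_tv\|_{k+i}\le Ct^i\|v\|_k$ and $\|v-S_tv\|_0\le Ct^{-k}\|v\|_k$. Put $\beta=2\mu+2$ and $k_*=\mu+10\mu(\beta+6)$. Starting from $U_0=U$ and $t_0=t$, set
\[
F_j=F(U_j),\qquad v_j=-\cV_jF_j,\qquad U_{j+1}=U_j+S_{t_j}v_j,\qquad t_{j+1}=t_j^{3/2}.
\]
Here $\cV_j$ is the map of Lemma~\ref{inv} at $U_j$, which applies to $F_j$ by Lemma~\ref{noether}. We show by induction that
\[
\|F_j\|_0\le t_j^{-6},\qquad1+\|U_j\|_{k_*}\le t_j^\beta,\qquad\|U_{i+1}-U_i\|_\mu\le t_i^{-5}\quad(i<j).
\]
Choose $\fb_*$ so large that all constants $\sC=\sC_{k_*}$ below are at most $t^{1/10}$. The last bound gives $\|U_j-U\|_\mu\le t^{-4}$. By the Lipschitz bound and Neumann series, $U_j$ is $\kappa/2$-regular, with $|T^{-1}|\le2/\kappa$.

Since $\|F_j\|_{k_*}\le\sC t_j^\beta$, interpolation gives $\|F_j\|_\mu\le t_j^{-5.8}$. Lemma~\ref{inv} then gives $\|v_j\|_0\le t_j^{-5.7}$ and $\|v_j\|_{k_*-\mu}\le\sC t_j^\beta$. Interpolating again, $\|S_{t_j}v_j\|_\mu\le t_j^{-5}$. By Taylor's formula,
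\[
\|F_{j+1}\|_0\le\|F_j+Lv_j\|_0+\sC\|v_j-S_{t_j}v_j\|_0+\sC\|S_{t_j}v_j\|_0^2\le\sC\big(t_j^{-10}+t_j^{\beta+\mu-k_*}\big)\le t_{j+1}^{-6}.
\]
Also $1+\|U_{j+1}\|_{k_*}\le\sC t_j^{\mu+\beta}\le t_{j+1}^\beta$. This closes the induction, and $U_j$ converges in $C^\mu$ to a solution.

For any $k'\ge\mu$, Lemma~\ref{inv} shows that $y_j=t_j^{-\beta}(1+\|U_j\|_{k'})$ satisfies $y_{j+1}\le\sC_{k'}t_j^{-1}y_j$. Hence $y_j$ is bounded, uniformly in $t$, and $\|U_{j+1}-U_j\|_{k'}\le Ct_j^{3\beta/2}$. Given $k$, interpolation with $k'$ large yields $\|U_{j+1}-U_j\|_k\le Ct_j^{-2}$. Summing proves the remaining claims.
\end{proof}

\subsection{Kolmogorov's theorem for nonlocal equations}

\begin{theorem}[Persistence]\label{main}
Let $(E,W,\ell,U)$ satisfy Hypothesis (N). Let $(E_j,W_j)\to(E,W)$ and $\ell_j\to\ell$, with all $\ell_j$ in one set $\DC(\gamma,\tau)$. Then for large $j$ the system $(E_j,W_j)$ has a solution $U_j$ with wave vector $\ell_j$, and $U_j\to U$ in $C^\infty$. These solutions again satisfy (N). Up to translations of $\T^n$, each is the only smooth solution with that wave vector in a fixed $C^\mu$-neighborhood of $U$.
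\end{theorem}
\begin{proof}
By Lemmas~\ref{border} and \ref{favard}, $\bA$ and $\bD$ are invertible. We check that $T$ is invertible. Let $TJ=0$ and $\bA(\rho,\psi,\chi)=(0,J,0)$. The solution is smooth by \eqref{tame}. Applying $G^*$ gives $\bD\chi=0$, so $\chi=0$. Then $v=\rho+P\partial^{-1}\psi$ satisfies $Lv=0$ and $M^*v=J$. By (N3), $v=Pc$, and so $J=\Omega c=0$.

Form $\bA_j,\bD_j,T_j$ from the data $(E_j,W_j,\ell_j,U)$. By Lemma~\ref{kern}, $\bA_j\to\bA$ and $\bD_j\to\bD$. By Lemma~\ref{favard} the inverses are uniformly bounded. They therefore converge strongly, and $T_j\to T$. The residual of $U$ in the $j$th equation tends to zero uniformly. Theorem~\ref{post} thus applies with fixed $\kappa$ and $t\to\infty$, and gives $U_j\to U$ in $C^\infty$.

The same argument gives uniform bounds for the inverses at $U_j$, on the torus and on all lines. Condition (N1) persists, (N2) follows from Lemma~\ref{border}, and (N3) from the last part of Lemma~\ref{inv}.

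Finally, let $U_j+v$ be another solution with $\|v\|_\mu$ small. After a small translation we may assume $\av{DU_j^Tv}=0$. Lemma~\ref{inv} and Taylor's formula give $\|v\|_0\le C\|Lv\|_\mu\le C\|v\|_0\|v\|_\mu$, so $v=0$.
\end{proof}

Every $\ell\in\DC(\gamma,\tau)$ is a density point of $\DC(\gamma/2,\tau+n+1)$. Hence a single torus satisfying (N) forces, in the same equation, a family of tori whose wave vectors have positive measure.

\subsection{The second moment is sharp}

\begin{theorem}\label{sharp}
Let $n\ge2$ and let $\ell\in\R^n$ be Diophantine. There are systems $(E,W)$ and $(E_j,W_j)$, with $d=2n$ and all moments finite, and a solution $U$ of the first one satisfying (N), with the following properties. For every $k$ and every continuous weight $0\le\varpi(r)=o(r^2)$,
\[
\|E_j-E\|_k+\int\varpi(r)\|W_j(r)-W(r)\|_k\,dr\to0 .
\]
None of the systems $(E_j,W_j)$ has a solution with wave vector $\ell$ in a fixed $C^1$-neighborhood of $U$.
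\end{theorem}
\begin{proof}
Use polar coordinates $(\varrho,\varphi)\in\R_+^n\times\T^n$ near the standard torus in $\R^{2n}$. Let $Q$ be smooth and even on $\T^n$, with $Q(y)=|y|^2$ for $|y|\le1$. Let $K$ be the standard Gaussian density, and set
\[
E=\tfrac12\sum_i(\varrho_i-1)^2,\qquad W(r,u,v)=\tfrac12K(r)\,Q\big(\varphi(v)-\varphi(u)-r\ell\big).
\]
For $\varphi=\theta+y(\theta)$ with $|y|\le\frac12$, the equations are $\varrho_i=1$ and $y-K*y=0$, the convolution being taken along $\ell$. Let $U$ correspond to $y=0$. The symbol $1-\widehat K$ vanishes only at $0$. Thus the Jacobi fields of at most linear growth are $y=c+xc'$, and $\omega(y,P_i)=c_i'\int_0^\infty r^2K\,dr$. By Remark~\ref{simple}, (N) holds.

Take an even $\chi\in C_c^\infty(\R)$ that equals $1$ exactly on $[-1,1]$. Replace $K$ by $K_\delta$, where
\[
1-\widehat K_\delta(\xi)=\big(1-\chi(\xi/\delta)\big)\big(1-\widehat K(\xi)\big).
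\]
Then $(K_\delta-K)(r)=\delta^3h_\delta(\delta r)$ with $h_\delta$ bounded in the Schwartz space. Hence $\int\varpi|K_\delta-K|\to0$ as $\delta\to0$. Let $m$ be a shortest nonzero integer vector with $|m\cdot\ell|\le\delta$, and replace $E$ by $E-\eps\cos(m\cdot\varphi)$. The angular equation becomes
\[
y-K_\delta*y+\eps\,m\sin(m\cdot\theta+m\cdot y)=0 .
\]
Suppose that $|y|\le\frac12$ and $\av{|Dy|^2}^{1/2}\le\frac14$. On the finitely many modes $0<|m'|<|m|$ the symbol does not vanish, so these Fourier coefficients of $y$ are at most $C_\delta\eps$. If $\eps$ is small enough in terms of $\delta$, Parseval's identity gives $|m|\av{|y-\av y|^2}^{1/2}\le\frac12$. Therefore
\[
\big\langle\sin(m\cdot\theta+m\cdot y)\,\sin(m\cdot\theta+m\cdot\av y)\big\rangle\ge\tfrac12-\tfrac1{2\sqrt2}>0 .
\]
But the symbol vanishes at $\pm m\cdot\ell$, so the equation forces this mean to be zero. To finish, let $\delta_j\to0$, and let $\eps_j\to0$ sufficiently fast.
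\end{proof}

\section{Tori near constant and periodic solutions}\label{s4}

We now construct tori by modulating a given solution with $q$ small waves.

\subsection{Hypotheses and statement}

\begin{hyp}[E]
The vector $\ell^0\in\R^n$ is rationally independent. The solution $U_0$ is smooth, its matrix $A$ is everywhere invertible, and one of the following holds.
\begin{itemize}
\item[(E0)] $U_0$ is constant and $q=n$. For $\Sigma(\xi)=A+\int B(r)e^{i\xi r}dr$, the real zeros of $\det\Sigma$ are $\pm\ell_1^0,\dots,\pm\ell^0_n$, and they are simple. We let $w_j$ span $\ker\Sigma(\ell_j^0)$.
\item[(E1)] $W^\sharp=0$, $q=n-1\ge1$, and $U_0=U_0(\theta_n)$ is nonconstant. At $u_0(x)=U_0(\ell^0_nx)$ there are Jacobi fields $v_j=e^{i\ell_j^0x}w_j(\ell_n^0x)$, $j\le q$, with $w_j$ smooth and $2\pi$-periodic and $\omega(\bar v_j,v_j)\ne0$. Every Jacobi field of at most linear growth that is bounded, or is $\omega$-orthogonal to $u_0'$, is a combination of $u_0'$ and the $v_j,\bar v_j$.
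\end{itemize}
\end{hyp}

In case (E1), let $\Sigma(\xi)$ denote the operator $w\mapsto Aw+\int B(\cdot,r)e^{i\xi r}w(\cdot+r\ell^0_n)\,dr$ on periodic functions. In both cases $\Sigma$ is Hermitian and is $C^1$ for $\xi\ne0$; for $W^\sharp$ this follows by an integration by parts. The numbers
\[
\lambda_j=\av{\bar w_j\cdot\Sigma'(\ell_j^0)w_j},\qquad j\le q,
\]
are real and nonzero. In case (E0) this is because the zeros are simple. In case (E1), averaging the conserved quantity $\omega(\bar v_j,v_j)$ over a period gives $\lambda_j=i\omega(\bar v_j,v_j)$.

Let $L_0$ be the linearization at $(U_0,\ell^0)$. By (E), its kernel on $\T^n$ consists of the functions
\[
\zeta(z)=\sum_{j\le q}2\re\big(z_je^{i\theta_j}w_j\big),\qquad z\in\C^q,
\]
plus multiples of $\partial_{\theta_n}U_0$ in case (E1). The function $g=\frac12D^2F(U_0)[\zeta,\zeta]$ has finitely many modes in $\theta_1,\dots,\theta_q$, and translation invariance makes it orthogonal to this kernel. As we see in Step~1 below, it is then in the range of $L_0$. Define the symmetric matrix $\cT$ by
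\begin{equation}\label{landau}
\tfrac12I\cdot\cT I=\tfrac1{24}D^4\cS(U_0)[\zeta,\zeta,\zeta,\zeta]-\tfrac12\av{g\cdot L_0^{-1}g},\qquad I_j=|z_j|^2 .
\end{equation}

\begin{theorem}[Bifurcation of tori]\label{bif}
Assume Hypothesis (E) and $\det\cT\ne0$. Put $I(\nu)=-\cT^{-1}(\lambda_j\nu_j)_{j\le q}$, and let $\mathcal K$ be a compact subset of the open cone $\{\nu\in\R^q:\ I_j(\nu)>0\text{ for all }j\}$. Fix $\tau>n$ and $\alpha>2$. For all small $\eps>0$ and all $\nu\in\mathcal K$ such that
\[
\ell=\ell^0+\eps^2\nu\in\DC(\eps^\alpha,\tau)\qquad\text{(with $\nu_n:=0$ in case (E1))},
\]
there is a solution with wave vector $\ell$ that satisfies (N) and equals $U_0+\eps\zeta(\sqrt{I(\nu)})+o(\eps)$ in $C^1$. The excluded set of $\nu\in\mathcal K$ has measure $O(\eps^{\alpha-2})$.
\end{theorem}

\subsection{Proof of Theorem \ref{bif}}

Each $m$ with $(m_1,\dots,m_q)\ne0$ excludes a slab of width $O(\eps^{\alpha-2}|m|^{-\tau})$, and the other $m$ exclude nothing for small $\eps$. This gives the measure estimate.

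We fix a large integer $p$ and a large $k\ge k_*$. Constants and the smallness of $\eps$ may depend on $p$, but the exponents $\fb$ below do not. All estimates are uniform in $\nu$.

\paragraph{Step 1: approximate solutions.}
Let $\Pi$ project onto the modes with $|m_1|+\dots+|m_q|\le p$, and let $\Pi'$ be $\Pi$ minus the orthogonal projection onto $\ker L_0$. On $\Pi C^k$, the operator $L_0$ is symmetric and Fredholm of index zero. In case (E0) this space is finite-dimensional. In case (E1) the integral term is compact on each mode, as one sees by approximating its kernel by kernels that are smooth in $r$. Hence $L_0$ is invertible on $\Pi'C^k$.

On $\Pi C^k$, the map $F$ depends on $\ell_1,\dots,\ell_q$ through finitely many phase factors, so its derivatives in $U$ are jointly continuous in $(U,\ell)$. The implicit function theorem gives a solution of
\[
\Pi'F(U)=0,\qquad U=U(z)=U_0+\zeta(z)+h(z,\ell),\qquad h\in\Pi'C^k .
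\]
Here $h$ is smooth in $z$, with derivatives continuous in $\ell$, and $h(0,\ell)=0$, $D_zh(0,\ell^0)=0$.

The family $U(z)$ is equivariant: rotating $z_j$ translates $\theta_j$. The Taylor polynomial of degree $p$ of a smooth equivariant family $f(z)$ lies in the range of $\Pi$. Therefore
\begin{equation}\label{grade}
(1-\Pi)f(z)=O(|z|^{p+1}),\qquad(1-\Pi)D_zf(z)=O(|z|^p),
\end{equation}
with constants proportional to a bound on $D_z^{p+1}f$.

The reduced energy $\Gamma(z)=\cS(U(z))-\cS(U_0)$ is invariant under the rotations. Its quadratic part is $\sum_j(\lambda_j(\ell_j-\ell_j^0)+o(|\ell-\ell^0|))|z_j|^2$, because the linear part of $h$ contributes only $O(|\ell-\ell^0|^2)$. At $\ell=\ell^0$ its quartic part is \eqref{landau}. Thus, for real $y$ and locally in $C^2$,
\[
\eps^{-4}\Gamma(\eps y)\to\sum_j\lambda_j\nu_jy_j^2+\frac12\sum_{i,j}\cT_{ij}y_i^2y_j^2 .
\]
The limit has a nondegenerate critical point at $\sqrt{I(\nu)}$. So $\Gamma|_{\R^q}$ has a critical point $z=\eps\sqrt{I(\nu)}+o(\eps)$, whose Hessian has inverse $O(\eps^{-2})$.

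We fix this $z$ and take $\Lambda=\operatorname{diag}(z_1,\dots,z_q)$, with a last entry $1$ in case (E1). Then $P\to P_0$ in $C^{k-1}$, where $P_0$ has the columns $2\re(ie^{i\theta_j}w_j)$ and, in case (E1), $\partial_{\theta_n}U_0$. The columns of $P$ and the real derivatives $\partial_{z_j}U$ lie in the range of $\Pi$ and converge to a basis of $\ker L_0$. The function $\Pi F(U)\in\ker L_0$ is orthogonal to all of them, by Lemma~\ref{noether} and criticality. It therefore vanishes, and \eqref{grade} gives
\begin{equation}\label{resid}
\|F(U)\|_k=O(\eps^{p+1}),\qquad\Pi\Delta=0,\qquad\|\Delta\|_\sigma+\|\Omega\|_\sigma=O(\eps^{p-\alpha}).
\end{equation}

\paragraph{Step 2: the limit operators.}
As $\eps\to0$ we have $L\to L_0$, $M\to M_0=L_0^{P_0}$ and $N\to N_0=(M_0^*)^{P_0}$. For the contribution of $W^\flat$, this follows by dominated convergence.

The contribution of $W^\sharp$ occurs only in case (E0), and is given by \eqref{ibp}. The functions $\Phi,\Psi$ in that formula converge in $C^{k-1}(\T^{2n})$, as do their first two $r$-derivatives, with the weights of Hypothesis (W). On the finitely many nonzero modes retained by $\Pi$ in each variable, the divisors $m\cdot\ell$ have nonzero limits. By \eqref{grade} on $\T^{2n}$, the remaining parts of $\Phi,\Psi$ are $O(\eps^{p-1})$, and so contribute $O(\eps^{p-1-2\alpha})$. This proves the claim for $p>2\alpha+1$.

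In particular $\bL_0$ is symmetric, and $\bL_0G_0=0$ by \eqref{gauge} and \eqref{resid}. For the constant unit vectors $\mathbf e_j$, $j\le q$, we have
\begin{equation}\label{Me}
M_0\mathbf e_j=2\re\big(e^{i\theta_j}\Sigma'(\ell^0_j)w_j\big),\qquad\text{hence}\qquad\av{\zeta(z)\cdot M_0\mathbf e_j}=2\lambda_j\re z_j .
\end{equation}
For compactly supported $W$ this follows from $M_0c=\int rB(\cdot,r)P_0(\cdot+r\ell^0)c\,dr$, and in general by truncation.

\paragraph{Step 3: the limit is Lagrangian.}
Let $(\rho,\psi)$ be bounded with $\bL_{0,\theta}(\rho,\psi)=0$. Put $v=\rho+P_0\phi$, where $\phi'=\psi$. We claim that $(\rho,\psi)$ differs by a trivial pair from $(V_0,0)$ for some $V_0\in\ker L_0$.

In case (E1), $v$ is a Jacobi field of at most linear growth that is $\omega$-orthogonal to $\partial_{\theta_n}U_0$. By hypothesis it is the restriction of some $V_0\in\ker L_0$. Then $\phi$ is bounded by \eqref{frame}, which proves the claim.

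In case (E0), let $H=\prod_j(\partial^2+(\ell_j^0)^2)(1-\partial^2)^{-1}$. This convolution operator has an exponentially decaying kernel and $HP_0=0$. Hence $Hv=H\rho+H^{P_0}\psi$ is bounded. The operators $HM_0$ and $L_0H^{P_0}$ agree on derivatives of test functions, by \eqref{leib} and $HL_0=L_0H$. Their kernels are integrable, so they coincide. It follows that $L_0Hv=H(L_0\rho+M_0\psi)=0$.

We use Wiener's theorem \cite[Thm.~9.3]{Rud}: if $f\in L^1$, $g\in L^\infty$ and $f*g=0$, then $\hat g$ is supported in the zero set of $\hat f$. Multiplying by the adjugate of $\Sigma$, we may apply it with $g=Hv$ and $\hat f=e^{-\xi^2}\det\Sigma$. Thus $\widehat{Hv}$, and then $\hat v$, is supported in $\{\pm\ell^0_j\}$. So $v=V_0+xV_1$, with $V_0,V_1$ trigonometric polynomials in the modes $e^{\pm i\theta_j}$.

Choose $x_i\to\infty$ with $x_i\ell^0\to0$ in $\T^n$ and $\phi(x_i)/x_i\to c$. The limit of $v(x_i+\cdot)/x_i$ gives $V_1=P_0c$. By \eqref{frame}, $\phi-xc$ is bounded, so $(\rho,\psi)$ differs by a trivial pair from $(V_0,c)$. Pairing $L_0V_0+M_0c=0$ with $\ker L_0$ and using \eqref{Me} gives $c=0$. This proves the claim.

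Now write $V_0=\zeta(\tilde z)$, plus a multiple of $\partial_{\theta_n}U_0$ in case (E1). The flux $M_0^*V_0$ vanishes, so \eqref{Me} gives $\re\tilde z=0$. Hence $V_0\in P_0\R^n$, and the limit satisfies (N2). By Lemmas~\ref{border} and \ref{favard}, $\bA^{-1}$ and $\bD^{-1}$ are bounded uniformly for small $\eps$, on the torus and on all lines.

\paragraph{Step 4: the twist.}
Fix a unit vector $c\in\R^n$. We construct an approximate solution $Z$ of $LZ+Mc=0$. With $\Lambda$ and $\ell$ frozen, $Mc$ is a smooth equivariant function of $z$ with values in $C^\sigma$. By \eqref{ibp} its $z$-derivatives are $O(\eps^{-1-\alpha})$. The same holds for the solution $Y\in\Pi'C^\sigma$ of $\Pi'(LY+Mc)=0$.

We have $\Pi'L\partial_{z_j}U=0$, and $\av{\partial_{z_i}U\cdot L\partial_{z_j}U}$ is the Hessian of $\Gamma|_{\R^q}$. We can therefore choose
\[
Z=Y+\sum_j\beta_j\partial_{z_j}U,\qquad\beta_j=O(\eps^{-3-\alpha}),
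\]
so that $f=LZ+Mc$ is orthogonal to all $\partial_{z_i}U$. Also $\av{P^Tf}=\av{\Delta^TZ}+\av\Omega^Tc=0$, by \eqref{resid} and Lemma~\ref{noether}. As in Step~1, $\Pi f=0$. Since $L\partial_{z_j}U=\partial_{z_j}F(U)$, \eqref{grade} gives $\|f\|_\sigma=O(\eps^{p-3-\alpha})$.

Write $\bL(Z,c)=(f,g)$ and $J=\av g$, so that $|J|=O(\eps^{-\fb})$. By \eqref{adj}, $\partial g=\Delta^TZ+\Omega^Tc-P^Tf$, and hence $g=J+O(\eps^{p-\fb})$. The pair $X=(Z,c)-G\bD^{-1}G^*(Z,c)$ then satisfies
\[
\bA(X,0)=(0,J,0)+O(\eps^{p-\fb}),
\]
and its second component has mean $c$. Thus $TJ=c+O(\eps^{p-\fb})$. Letting $c$ run through a basis, we obtain $|T^{-1}|=O(\eps^{-\fb})$ for large $p$.

\paragraph{Step 5: conclusion.}
All these bounds involve finitely many derivatives, so they survive the replacement of $U$ by a sufficiently close smooth function. The conditions of Theorem~\ref{post} on the data hold with $\kappa=\eps^{\fb}$, for some $\fb$ independent of $p$. By \eqref{resid} we may take $t=\eps^{-p/6}$, which exceeds $\kappa^{-\fb_*}$ when $p$ is large. We obtain a solution within $\eps^{2p/3}$ of $U$ in $C^\mu$. For large $p$, its frame tends to $P_0$ and its operators $\bA,\bD$ remain invertible on all lines. It satisfies (N) by Lemmas~\ref{border} and \ref{inv}.\qed

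\section{Applications}\label{s5}

We return to Examples \ref{exAC}--\ref{exM}.

\subsection{Quasi-periodic patterns in nonlocal Allen--Cahn equations}

Consider \eqref{AC} with $V$ smooth, $\nabla V(0)=0$, and $K$ admissible in the sense of Hypothesis (W). Then $A=-\kappa_0-\nabla^2V(0)$ and $\Sigma=A+\widehat K$. Condition (E0) is the pair of nondegeneracy and nonresonance hypotheses in \cite[\S5.1]{BS}. Under the twist condition $\det\cT\neq0$, Theorem~\ref{bif} gives the tori suggested there, and does so without exponential localization.

The twist condition is explicit. For a scalar equation $\Sigma(-i\partial_x)u+c_2u^2+c_3u^3+O(u^4)=0$ with $w_j=1$, formula \eqref{landau} gives, for $i\ne j$,
\[
\cT_{jj}=3c_3-c_2^2\Big(\frac4{\Sigma(0)}+\frac2{\Sigma(2\ell^0_j)}\Big),\qquad
\cT_{ij}=6c_3-4c_2^2\Big(\frac1{\Sigma(0)}+\frac1{\Sigma(\ell^0_i+\ell^0_j)}+\frac1{\Sigma(\ell^0_i-\ell^0_j)}\Big).
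\]
If $c_2=0$, the eigenvalues of $\cT$ belong to $\{3(2n-1)c_3,-3c_3\}$. So the twist condition holds for every $n$ as soon as $c_3\ne0$. For general $c_2$ it fails for at most $n$ values of $c_3$.

\subsection{Two-frequency patterns in the fractional Swift--Hohenberg equation}

\begin{corollary}
Let $0<s<1$. For all but countably many $\delta\in(0,1)$, equation \eqref{SH} has arbitrarily small smooth quasi-periodic solutions with two independent frequencies. Their wave vectors have density one in an open cone at its vertex $\ell^0=\big((1-\sqrt\delta)^{1/(2s)},(1+\sqrt\delta)^{1/(2s)}\big)$.
\end{corollary}
\begin{proof}
Put $\widehat K(\xi)=(1+(1-|\xi|^{2s})^2)^{-1}$ and $S(u)=(1+\delta)u-u^3$. Then \eqref{SH} becomes the neural field equation $u=K*S(u)$. For small $w=S(u)$, this is $S^{-1}(w)-K*w=0$, which has the form \eqref{EL}.

Split $\widehat K$ with a smooth cutoff near $\xi=0$. The outer part is a symbol of order $-4s$, so its kernel is integrable and decays rapidly. By dyadic decomposition, the inner part has a smooth kernel whose $i$th derivative is $O(|r|^{-1-2s-i})$. So (W) holds.

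The zeros of $\Sigma=(1+\delta)^{-1}-\widehat K$ are $\pm\ell^0_1,\pm\ell^0_2$, and they are simple. The ratio $\ell^0_2/\ell^0_1$ is strictly increasing in $\delta$, hence irrational outside a countable set. Finally, $c_2=0$ and $c_3=(1+\delta)^{-4}$. Theorem~\ref{bif} applies.
\end{proof}

\subsection{Large tori in mechanical systems with memory}

\begin{corollary}
Let $V:\R^n\to\R$ be smooth. Suppose that $u''+\nabla V(u)=0$ has action-angle coordinates with Hamiltonian $h(I)$ near a torus $I=I_0$. Assume that $\ell=\nabla h(I_0)$ is Diophantine and $\det\nabla^2h(I_0)\neq0$. Then for every $W$ satisfying (W) and all small $\eps$, equation \eqref{mech} has a smooth quasi-periodic solution with frequency $\ell$, which converges to the unperturbed one in $C^\infty(\T^n)$ as $\eps\to0$.
\end{corollary}
\begin{proof}
With $w=u-u''$ and $K(r)=\frac12e^{-|r|}$, equation \eqref{mech} becomes
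\[
w-u-\nabla V(u)+\eps\int\nabla_1W\,dr=0,\qquad u-K*w=0 .
\]
This has the form \eqref{EL} with $E=u\cdot w-\frac12|u|^2-V(u)$, whose Hessian is invertible. For $\eps=0$, Jacobi fields of at most linear growth are pairs $(v,v-v'')$, where $v$ is a classical Jacobi field. For $w=v-v''$ we have $\int_{-\infty}^0e^xw=(v-v')(0)$ and $\int_0^\infty e^{-y}w=(v+v')(0)$. So \eqref{omega} reduces to the Wronskian $v'\cdot\tilde v-v\cdot\tilde v'$.

The torus is Lagrangian in $\R^{2n}$, which gives (N2) by Remark~\ref{simple}. Since $\nabla^2h(I_0)$ is invertible, every Jacobi field that is not tangent to the torus is unbounded in phase space. This gives (N3), and Theorem~\ref{main} applies.
\end{proof}

\section{Discussion}

The route to KAM theory proposed in \cite{BS} passes through global nondegeneracy of $\omega$. We have not addressed that property, because it is not needed. It is enough that the tangent space of the torus be its own $\omega$-complement among Jacobi fields of linear growth. We close with the limits of the present results.

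\paragraph{Additional oscillatory directions.}
Condition (N2) places no restriction on exponentially growing Jacobi fields, but it rules out additional bounded ones with zero flux. Lower-dimensional elliptic tori would require Melnikov conditions and are not covered.

\paragraph{Kernels and regularity.}
The interaction in Theorem~\ref{sharp} is not of the product form $S(u)\cdot K(r)S(v)$, and we do not know whether tori can be destroyed in the same way within that class. Our nonlinearities are $C^\infty$, and we have not tried to economize on derivatives. Case (E1) assumes a second moment, whereas Theorem~\ref{main} and case (E0) allow all regular integrable power-law tails.

\appendix
\section{Computations for the kernels}

\begin{lemma}\label{kern}
Let $\ell\in\DC(\gamma,\tau)$. Then $M$ and $N$ are covariant, and
\[
[M]_k+[N]_k\le C\,|0,W|_{k+2\sigma+2}\big(1+\|U\|_{k+2\sigma+2}\big),
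\]
with $C$ polynomial in $\gamma^{-1}$, $|\Lambda^{-1}|$ and $\|U\|_0$. In the norm $[\cdot]_0$ they are Lipschitz functions of $U$ on balls of $C^\mu$, with a constant polynomial in $\gamma^{-1}$, $|\Lambda^{-1}|$, $|0,W|_{\mu}$ and the radius. The operators converge when $W_j\to W$, $U_j\to U$ in $C^\infty$ and $\ell_j\to\ell$ within $\DC(\gamma,\tau)$. Interactions with compact support in $r$ are dense.
\end{lemma}
\begin{proof}
If $\chi\in C_c^\infty$ is even and equals $1$ near $0$, then $\chi(r/j)W\to W$, which proves density. Assume first that $W$ has compact support in $r$, and put
\[
\Phi(r,\theta,\theta')=\nabla_2\nabla_1W\big(r,U(\theta),U(\theta')\big)P(\theta'),\qquad\Psi=P(\theta)^T\Phi .
\]
Write $f|_{x,y}=f(y-x,\theta+x\ell,\theta+y\ell)$. For $t>0$, the kernels of $M$ and $N$ are
\[
b_M(\theta,t)=\int_t^\infty\Phi|_{0,y}\,dy,\qquad b_N(\theta,t)=-\int_{-\infty}^0\int_t^\infty\Psi|_{x,y}\,dy\,dx .
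\]
The case $t<0$ is analogous. These formulas are linear in $W$. For $W^\flat$ they give $[M]_k+[N]_k\le\int(|r|\,\|\Phi(r)\|_k+r^2\|\Psi(r)\|_k)\,dr$.

For $W^\sharp$ we use oscillation. Up to factors of $\Lambda^{-1}$, $\Phi$ is the $\theta'$-derivative of $\nabla_1W(r,U(\theta),U(\theta'))$, and $\Psi$ is the mixed derivative of $W(r,U(\theta),U(\theta'))$. So $\Phi$ has mean zero in $\theta'$, and $\Psi$ has mean zero in each of $\theta$ and $\theta'$. With $\partial'=\ell\cdot\nabla_{\theta'}$, define $\tilde\Phi=\partial'^{-1}\Phi$ and $\tilde\Psi=\partial^{-1}\partial'^{-1}\Psi$. On functions $f|_{x,y}$ we have $\partial=\frac d{dx}+\partial_r$ and $\partial'=\frac d{dy}-\partial_r$. Hence
\begin{equation}\label{ibp}
\begin{aligned}
b_M&=-\tilde\Phi|_{0,t}-\int_t^\infty\partial_r\tilde\Phi|_{0,y}\,dy,\\
b_N&=\tilde\Psi|_{0,t}+\int_t^\infty\partial_r\tilde\Psi|_{0,y}\,dy+\int_{-\infty}^0\partial_r\tilde\Psi|_{x,t}\,dx+\int_{-\infty}^0\int_t^\infty\partial_r^2\tilde\Psi|_{x,y}\,dy\,dx .
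\end{aligned}
\end{equation}
Integrating in $t$ and using \eqref{coh}, we find
\[
[M]_k+[N]_k\le C\sum_{i=0}^2\int|r|^i\big(\gamma^{-1}\|\partial_r^i\Phi(r)\|_{k+\sigma}+\gamma^{-2}\|\partial_r^i\Psi(r)\|_{k+2\sigma}\big)\,dr .
\]
The composition inequality now gives the stated bound. Applying the same linear estimates to differences of $\Phi$ and $\Psi$ gives the Lipschitz bound.

For general $W$, the kernels of the truncations are Cauchy in $[\cdot]_k$. They converge pointwise to the kernels that define $L^P$ and then $(M^*)^P$. So the formulas and bounds carry over. Convergence in $(W,U,\ell)$ follows from these formulas by dominated convergence, in the integrals and in the Fourier series of $\tilde\Phi$ and $\tilde\Psi$.
\end{proof}

\end{document}
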